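# Infinitely many particles with singular forces: local well-posedness in every dimension and blow-up in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Newton's equations for infinitely many particles, with or without Cucker–Smale alignment. For singular pair potentials, well-posedness far from equilibrium was known only in dimensions one and two. We prove existence and uniqueness in every dimension, on a time interval that is uniform in space. The result includes the Lennard-Jones gas in $\mathbb R^3$ and holds almost surely for every local Gibbs state, at any density and temperature. We then show that the restriction on time cannot be removed from the theorem. For singular finite-range forces in dimension $d\ge3$, there are initial data with equal speeds and arbitrarily large mutual distances from which a particle reaches infinity in finite time. In the classical class of data with logarithmic energy fluctuations, even local existence fails. We also prove global well-posedness with alignment in the plane, and in space when alignment dominates repulsion.

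## 1. Introduction

For a locally finite configuration $X=(x_i,v_i)_i$ in $\mathbb R^d$, consider

$$\dot x_i=v_i,\qquad \dot v_i=-\sum_{j\ne i}\nabla U(x_i-x_j)+\sum_j\psi(x_i-x_j)(v_j-v_i).\tag{1}$$

For $\psi=0$ these are Newton's equations. A basic problem of non-equilibrium statistical mechanics is to solve (1) on a set of data large enough to carry non-equilibrium states.

### Previous results

For $\psi=0$ and general non-equilibrium data, global well-posedness is known in the following cases:

- $d=1$: Lanford [10], and Dobrushin and Fritz [7].
- $d=2$, with singular potentials: Fritz and Dobrushin [8], extended to infinite range by Bahn, Park and Yoo [2].
- $d=3$, with **bounded** potentials: Caglioti, Marchioro and Pulvirenti [4], extended to infinite range by Cavallaro, Marchioro and Spitoni [5].

In any dimension, the dynamics exists for almost every *equilibrium* configuration [1, 11, 12]. These proofs use the invariance of the Gibbs measure. Gallavotti and Presutti [9] treat equilibrium reservoirs coupled through a bounded region. Siegmund-Schultze [13] proved existence, without uniqueness, for translation-invariant laws of finite specific energy.

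With alignment, Buttà and Marchioro [3] proved global well-posedness in an infinite tube. They note that their method is confined to this quasi-one-dimensional geometry, and that in $\mathbb R^3$ even the Newtonian problem is solved only for bounded interactions.

The obstruction is simple. A ball of radius $R$ contains energy of order $R^d$, which allows speeds of order $R^{d/2}$. For $d\ge3$, such a particle outruns any estimate localized in the ball.

### Assumptions

The kernel $\psi\ge0$ is even and Lipschitz, and vanishes for $|x|\ge1$. The potential is a sum $U=U_0+U_1$ of even functions, where $U_0\ge0$ vanishes for $|x|\ge1$. We allow two cases for $U_0$:

- *bounded* ($b=0$): $U_0\in C^2(\mathbb R^d)$;
- *singular* ($b>0$): $U_0\in C^2(\mathbb R^d\setminus\{0\})$, and near the origin $U_0\ge c|x|^{-b}$ and $|D^kU_0|\le C|x|^{-b-k}$ for $k=0,1,2$.

Either $U_1=0$, or $b\ge2d$ and $U_1\in C^2(\mathbb R^d)$ satisfies
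$$|D^kU_1|\le CK\quad(k=0,1,2),\qquad K(x)=(1+|x|)^{-d-\gamma},\quad\gamma>0.$$
This covers the potentials of [3] and the Lennard-Jones potential $|x|^{-12}-|x|^{-6}$ in $\mathbb R^3$. We say that $U$ has *finite range* if it vanishes for $|x|\ge1$. Constants $c,C>0$ depend only on $d,U,\psi$ unless stated otherwise.

### Classes of configurations

Put $L(x)=\log(\mathrm e+|x|)$ and
$$h_i=1+\tfrac12|v_i|^2+\tfrac12\sum_{j\ne i}U_0(x_i-x_j),\qquad W_X(B)=\sum_{x_i\in B}h_i .$$
The classical class of data with logarithmic fluctuations, which is the full-space version of the class in [3], is
$$\mathcal X=\Big\{X:\ \sup_z\ \sup_{R\ge L(z)}R^{-d}\,W_X(B(z,R))<\infty\Big\}.$$

Identify $a\in\mathbb Z^d$ with the *cell* $a+[0,1)^d$. Two cells are adjacent if $|a-a'|_\infty=1$. An *animal* is a finite connected set $A$ of cells, and $A^{(r)}$ denotes the $\ell^\infty$-neighbourhood of radius $r$ of a set of cells. For $Q,\Lambda\ge1$, we say that $X$ satisfies $P(Q,\Lambda)$ if
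$$W_X(A)\le Q\big(|A|+\Lambda L(a)\big)\quad\text{for all animals }A\text{ and all }a\in A .$$
Let $q(X)$ be the infimum of the $Q$ for which this holds with some $\Lambda$. If $q(X)<\infty$, then $X\in\mathcal X$.

Uniqueness requires a growth condition at infinity [1, 10]. We call a solution on $[0,T]$ *tame* if, for some $C_T$ and $k$,
$$W_{X(t)}(a)\le C_T\,L(a)^k\quad\text{for all cells }a\text{ and all }t\le T.\tag{2}$$
Any $k\ge1$ is allowed if $U$ has finite range. Otherwise we require $k=1$. For finite range, every solution that stays bounded in $\mathcal X$ is tame. On a non-compact interval, tame means tame on compact subintervals.

### Results

**Theorem 1 (local well-posedness).** *Let $d\ge1$ and let $X$ satisfy $P(Q,\Lambda)$. Then (1) has a unique tame solution with datum $X$ on $[0,cQ^{-2b-6}]$. It satisfies $P(CQ,\Lambda)$ throughout this interval. It is the limit of the finite dynamics along every increasing exhaustion of the particles by finite sets.*

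*The solution extends either to all $t\ge0$, or to an interval $[0,T^*)$ on which $q(X(t))\ge c(T^*-t)^{-1/(2b+6)}$.*

The existence time does not depend on $\Lambda$. For random data it is therefore deterministic.

A *local Gibbs state* is a weak limit, as the volume increases to $\mathbb R^d$, of grand canonical measures with weight $\mathrm e^{-\mathcal H}$, where
$$\mathcal H=\sum_i\Big\{\beta(x_i)\Big[\tfrac12|v_i-u(x_i)|^2+\tfrac12\sum_{j\ne i}U(x_i-x_j)\Big]-\mu(x_i)\Big\}.$$
Here $\beta>0$, and $\beta,1/\beta,u,\mu$ are arbitrary bounded measurable functions.

**Corollary 2.** *Suppose that $X$ is random and that, for some $\theta,\kappa>0$,*
$$\mathbb E\,\mathrm e^{\theta W_X(A)}\le \mathrm e^{\kappa|A|}\quad\text{for all animals }A.\tag{3}$$
*Then there is a non-random $\tau>0$ such that (1) almost surely has a unique tame solution on $[0,\tau]$. Every local Gibbs state satisfies (3).*

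**Theorem 3 (blow-up).** *Let $d\ge3$. Let $U$ and $\psi$ be radial, with $U$ singular, of finite range, and such that $-x\cdot\nabla U\ge cU-C$. There is $s_*>0$ with the following properties.*

*(a) For every $R$ there is a configuration with all speeds equal to $s_*$ and all mutual distances at least $R$, whose tame solution exists on a bounded interval $[0,T)$ and satisfies $|x_1(t)|\to\infty$ as $t\uparrow T$.*

*(b) There is $X\in\mathcal X$ that has no tame solution on any interval $[0,\tau]$, $\tau>0$. It does not even have a solution with $\sup_{i,\,t\le\tau}|v_i(t)|/(1+|x_i(0)|)<\infty$.*

*(c) There are $T<\infty$ and a translation-invariant ergodic law, with all speeds equal to $s_*$ and all mutual distances at least $1$, under which almost surely no tame solution exists on $[0,T]$.*

The hypothesis holds for every radial singular potential of [3], and for smoothly truncated Lennard-Jones potentials in $\mathbb R^3$. The case $\psi=0$ is included. So the global theorems of [3] and [8] do not extend to $\mathbb R^3$, and that of [4] does not extend to singular potentials.

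**Theorem 4 (global cases with alignment).** *Let $U_1=0$, and assume $U(0)>0$ if $U$ is bounded. Suppose that $d\le2$, or that $d=3$ and $|\nabla U|\le C\psi$. Then every $X\in\mathcal X$ has a unique global tame solution. For $d\le2$ it remains in $\mathcal X$.*

For singular forces, these results settle the deterministic problem: it is locally well posed in all dimensions, and the global theory stops at $d=2$. We do not decide whether the solution of a local Gibbs state is almost surely global for $d\ge3$. By Theorem 3(c), this cannot follow from a bound such as (3), even together with translation invariance.

### Methods and credits

For Theorem 1 we choose the region of the energy estimate according to the trajectories, so that only slow, well-separated particles interact across its boundary. This region is irregular, which is why animals replace balls. The argument is related in spirit to Sinai's cluster dynamics [14], but it uses neither an invariant measure nor finiteness of the interaction clusters. The quantity $q$ is modelled on greedy lattice animals [6].

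The idea that collisions could concentrate energy in three dimensions goes back to Fritz and Dobrushin [8]. To my knowledge their example uses an artificial collision rule, and none was known for Newton's equations. Section 2 is a variant of the standard uniqueness iteration [10]. Section 7 adapts the weighted energy method of [8] and the count of fast particles in [4].

## 2. Uniqueness and compactness

Finite systems have global solutions, because their total energy is nonincreasing and $U$ is bounded below. In this section constants may also depend on $T$ and on the constants in (2).

Write $\xi_i=x_i(0)$ and $L_i=L(\xi_i)$. A tame solution satisfies $|v_i|\le CL(x_i)^{k/2}\le C(\mathrm e+|x_i|)$. Hence
$$|L(x_i(t))-L_i|\le C,\qquad |v_i(t)|+|x_i(t)-\xi_i|\le CL_i^{k/2}.\tag{4}$$

**Lemma 5.** *Two tame solutions $X,X'$ with the same datum coincide.*

*Proof.* Let $p=1+2/b$ in the singular case and $p=1$ otherwise. In the singular case, put $m=\min(|x|,|y|)$. Then
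$$|\nabla U_0(x)-\nabla U_0(y)|\le Cm^{-b-2}|x-y|,$$
by the Hessian bound if $|x-y|\le m/2$ and by the gradient bound otherwise. Similarly, $|\nabla U_1(x)-\nabla U_1(y)|\le C(K(x)+K(y))|x-y|$. Set
$$G_i(x)=\big[(1+U_0(x))^p+L_i^{k/2}\big]\mathbf 1_{|x|\le1}+K(x),$$
omitting $K$ if $U$ has finite range. By (4) and the Lipschitz bound on $\psi$,
$$|\dot v_i-\dot v_i'|\le\sum_{j\ne i}\Big[\alpha_{ij}\big(|x_i-x_i'|+|x_j-x_j'|\big)+\beta_{ij}\big(|v_i-v_i'|+|v_j-v_j'|\big)\Big],$$
where $\alpha_{ij}=C[G_i(x_i-x_j)+G_i(x_i'-x_j')]$ and $\beta_{ij}=C\mathbf 1_{|x_i-x_j|\le1}$.

For finite range, put $\omega_i=(1+|\xi_i|)^{1/2}$ and $\sigma=1$. Otherwise put $\omega_i=L_i$ and $\sigma=\gamma/4$. We claim that
$$\sum_j\alpha_{ij}\mathrm e^{2\sigma|\omega_i-\omega_j|}\le C\omega_i^2,\qquad \sum_j\beta_{ij}\mathrm e^{2\sigma|\omega_i-\omega_j|}\le C\omega_i .$$
By (4), $|\omega_i-\omega_j|\le C$ for pairs within distance $1$ in either solution. The short-range parts of the two sums are therefore at most $C(L_i^{kp}+L_i^{3k/2})$ and $CL_i^k$. This suffices in both cases, since $k=1$ and $p\le2$ for infinite range. For infinite range we also have $\mathrm e^{|L_i-L_j|}\le C(1+|x_i-x_j|)$, in either solution. So the terms containing $K$ contribute at most
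$$C\sum_{z\in\mathbb Z^d}(1+|z|)^{-d-\gamma/2}(L_i+L(z))\le CL_i .$$
This proves the claim.

Let $\delta_i=\omega_i|x_i-x_i'|+|v_i-v_i'|$. Since $\omega_i/\omega_j\le C\mathrm e^{\sigma|\omega_i-\omega_j|}$, we obtain
$$\delta_i(t)\le C_1\omega_i\int_0^t\sup_j \mathrm e^{-\sigma|\omega_i-\omega_j|}\delta_j(s)\,ds .$$
Put $\sigma(t)=\sigma/2+2C_1t$ for $t\le t_1=\min(T,\sigma/(4C_1))$. By (4), $\Delta=\sup_{i,\,t\le t_1}\mathrm e^{-\sigma(t)\omega_i}\delta_i(t)$ is finite. The integrand is at most $\Delta \mathrm e^{\sigma(s)\omega_i}$, so $\Delta\le\Delta/2$. Thus the solutions agree on $[0,t_1]$. Repeating the argument covers $[0,T]$. ∎

**Lemma 6.** *Let $X^n$ be the finite dynamics along an increasing exhaustion of $X$. Suppose that they satisfy (2) uniformly in $n$. Then each trajectory converges uniformly on $[0,T]$, the limit is a tame solution, and $W_{X(t)}(O)\le\liminf_n W_{X^n(t)}(O)$ for every open set $O$.*

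*Proof.* By (2) and (4), the following hold uniformly in $n$ and $t$:

- each fixed particle has bounded position, velocity and acceleration;
- in the singular case, its distance from the other particles is bounded below;
- only a fixed finite set of labels can visit a given bounded region;
- the force on a fixed particle from outside $B(0,R)$ tends to $0$ as $R\to\infty$.

By Arzelà–Ascoli, every subsequence has a further subsequence along which all trajectories converge, and we may pass to the limit in the integral form of (1). Fatou's lemma gives the inequality for $W$, and hence tameness. By Lemma 5, the whole sequence converges. ∎

## 3. The energy estimate on animals

For a finite set $S$ of particles, let
$$H_S=\sum_{i\in S}\big(1+\tfrac12|v_i|^2\big)+\tfrac12\sum_{i,j\in S,\ i\ne j}U_0(x_i-x_j).$$
Let $n_a$ be the number of particles in the cell $a$. If $b\ge2d$ and $S$ is the set of these particles, then
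$$n_a^3\le CH_S\le CW_X(a).\tag{5}$$
Indeed, for large $n_a$, divide the cell into at most $n_a/2$ cubes of side at most $Cn_a^{-1/d}$. At least half of the particles share a cube with another one, so $H_S\ge cn_a^{1+b/d}$.

**Proposition 7.** *Let $C_0=6\cdot11^d$. If a finite solution satisfies $P(Q,\Lambda)$ at time $0$, then it satisfies $P(C_0Q,\Lambda)$ for $0\le t\le\tau=cQ^{-2b-6}$.*

*Proof.* It suffices to prove the conclusion at a time $t\le\tau$ under the additional assumption
$$P(2\cdot3^dC_0Q,\Lambda)\ \text{ holds on }[0,t].\tag{6}$$
Indeed, by uniform continuity there is $\eta>0$, depending on the solution, such that $W_{X(s')}(A)\le2W_{X(s)}(A^{(1)})$ for all $A$ whenever $s,s'\le\tau$ and $|s-s'|\le\eta$. So the conclusion on $[0,t]$ implies (6) up to time $t+\eta$, and we can proceed by induction.

Set
$$M=4\cdot11^dQ,\qquad \delta=(12\cdot3^dM)^{-1},\qquad \varepsilon=c_1M^{-2},\qquad \tau=c_2Q^{-2b-6}.$$
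We choose first $c_1$ and then $c_2$ small. In particular $\varepsilon\le1$ and $\sqrt\tau\le\delta$. Fix an animal $A$ and a cell $a\in A$.

*Step 1: the region.* Call particle $i$ *active* if $I_i:=\int_0^t|v_i|^2ds>\varepsilon$, and *passive* otherwise. The path of a passive particle has length at most $\sqrt{\tau\varepsilon}\le\delta$.

Mark a cell if it contains more than $M$ particles at time $0$, or if an active particle visits it during $[0,t]$. Let $\mathcal M$ be the finite set of marked cells. Let $D$ be the connected component of $(A\cup\mathcal M)^{(5)}$ that contains $A$, and put
$$D_0=D\cap(A\cup\mathcal M),\qquad N=|D|+\Lambda L(a).$$
Then $D=D_0^{(5)}$, and $D\setminus D_0$ contains no marked cell. The cells visited by an active particle are marked and form a connected set. Hence an active particle stays either inside $D_0$ or outside $D$ during all of $[0,t]$.

*Step 2: the subsystem.* Let $S$ consist of the particles that start in $D_0^{(2)}$, together with those joined to them at time $0$ by a chain of particles with steps of length at most $3\delta$.

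All particles of $S$ start in $D_0^{(3)}$. Otherwise, take a chain of distinct particles that ends outside $D_0^{(3)}$, and let $x$ be its last point in $D_0^{(2)}$. Consider the block of $3^d$ cells centred at the cell of $x$. The later points of the chain that lie in this block lie in unmarked cells, so there are at most $3^dM$ of them. The chain therefore leaves the block, and reaches distance at least $1$ from $x$, within $3^dM+1$ steps. This contradicts $3\delta(3^dM+1)\le\frac12$.

It follows that the particles of $S$ stay in $D_0^{(4)}$. All other particles stay outside $D_0^{(1)}$. Consequently
$$W_{X(t)}(A)\le H_S(t),\qquad H_S(0)\le W_{X(0)}(D)\le QN.\tag{7}$$

Call $(i,j)$ a *boundary pair* if $i\in S$, $j\notin S$, and $|x_i(s)-x_j(s)|\le1$ for some $s\le t$. At that time $x_j\in D$ and $x_i\notin D_0$. Active particles of $S$ stay in $D_0$, and the other active particles stay outside $D$. So both $i$ and $j$ are passive.

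Their initial distance is thus at most $2$. Since $i$ starts in $D_0^{(3)}$ and $j$ starts outside $D_0^{(2)}$, both start in $D\setminus D_0$. Hence there are at most $5^dM^2|D|$ boundary pairs. By the definition of $S$, their initial distance exceeds $3\delta$, so their distance exceeds $\delta$ throughout $[0,t]$.

*Step 3: the energy.* Alignment within $S$ contributes $-\frac12\sum_{i,j\in S}\psi(x_i-x_j)|v_i-v_j|^2\le0$ to $\dot H_S$. So $H_S$ can increase only through boundary pairs and through $U_1$.

A boundary pair contributes at most $C\delta^{-b-1}\sqrt\tau+2\|\psi\|_\infty\varepsilon$ over $[0,t]$. For small $c_1$ and $c_2$, all boundary pairs together contribute at most $|D|\le N$.

If $U_1\ne0$, write $W_y=W_{X(s)}(y)$ for a cell $y$. By (5), $\sum_{x_i\in y}|v_i|\le(2n_yW_y)^{1/2}\le CW_y^{2/3}$. The power of the $U_1$-forces on $S$ is therefore at most
$$C\sum_{z\in\mathbb Z^d}K(z)\sum_{y\in D}W_y^{2/3}W_{y+z}^{1/3}\le C\sum_zK(z)\big[W_{X(s)}(D)+W_{X(s)}(D+z)\big]\le CQN.$$
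Here we applied (6) to the animals $D+z$, and used $L(a+z)\le2L(a)L(z)$. For small $c_2$, the time integral is at most $N$. With (7), we conclude that
$$H_S(s)\le3QN\qquad(0\le s\le t).\tag{8}$$

*Step 4: the size of the region.* At most $QN/M$ cells of $D$ initially contain more than $M$ particles. Every other marked cell of $D$ is visited by an active particle of $S$.

A path of length $l$ meets at most $2^d(1+l)$ cells. So an active particle visits at most $2^d(1+\sqrt{I_i})\le2^{d+1}I_i/\varepsilon$ cells. By (8), $\sum_{i\in S}I_i\le6\tau QN$. For small $c_2$, we get
$$|D|\le11^d|D_0|\le11^d\Big(|A|+\frac{QN}M+\frac{12\cdot2^d\,\tau QN}\varepsilon\Big)\le11^d|A|+\frac N2 .$$
Thus $N\le2\cdot11^d(|A|+\Lambda L(a))$. By (7) and (8), $W_{X(t)}(A)\le C_0Q(|A|+\Lambda L(a))$. ∎

**Proof of Theorem 1.** Since $U_0\ge0$, finite subconfigurations of $X$ satisfy $P(Q,\Lambda)$. Proposition 7 gives (2) with $k=1$, uniformly over these subconfigurations. Lemmas 5 and 6 give uniqueness, existence and convergence. Applying Lemma 6 to the interior of $A^{(1)}$ gives $P(3^dC_0Q,\Lambda)$ for the limit.

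Let $T^*$ be the supremum of the $T$ for which a solution on $[0,T]$ satisfies some bound $P(Q',\Lambda')$ uniformly in time. Restarting at $t<T^*$ gives $T^*-t\ge c\,q(X(t))^{-2b-6}$. ∎

## 4. Random data: proof of Corollary 2

Walking around a spanning tree shows that at most $9^{dn}$ animals of size $n$ contain a given cell. By (3),
$$\sum_a\sum_{A\ni a}\mathbb P\big(W_X(A)>Q(|A|+L(a))\big)\le\sum_a\mathrm e^{-\theta QL(a)}\sum_{n\ge1}9^{dn}\mathrm e^{(\kappa-\theta Q)n}.$$
This is finite for some $Q=Q(\theta,\kappa,d)$. By Borel–Cantelli, almost surely only finitely many pairs $(a,A)$ violate the bound. A random $\Lambda$ absorbs them, and Theorem 1 applies with the non-random $Q$.

It remains to prove (3) for local Gibbs states. Here constants may depend on the bounds for $\beta,1/\beta,u,\mu$. We work first in a finite volume. For a finite set $B$ of cells, let $n_B$ be the number of particles in $B$, and let $H_B$ be their energy $H_S$. Put $\theta=\frac16\inf\beta$.

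The terms of $\mathcal H$ that involve a particle in $B$ sum to at least
$$3\theta H_B-Cn_B-C\sum_zK(z)\sum_{a\in B}n_an_{a+z},$$
where the last term is absent if $U_1=0$. Use $n_an_{a+z}\le\eta(n_a^3+n_{a+z}^3)+C_\eta$ with small $\eta$, and then (5). The expression above is at least
$$2\theta H_B-Cn_B-C|B|-\frac\theta2\sum_zp_zH_{(B+z)\setminus B},\qquad p_z=\frac{K(z)}{\sum_{z'}K(z')}.$$

Condition on the particles outside $B$. The conditional partition function is at least $1$, because of the empty configuration. The grand canonical integral of $\mathrm e^{Cn_B-\theta H_B}$ is at most $\mathrm e^{C|B|}$. By Jensen's inequality,
$$\mathbb E\,\mathrm e^{\theta H_B}\le \mathrm e^{C|B|}\sum_zp_z\big(\mathbb E\,\mathrm e^{\theta H_{(B+z)\setminus B}}\big)^{1/2}.$$
Taking $B$ to cover the whole volume shows that all these expectations are bounded by a finite number. For general $B$, the number $m=\sup_z\mathbb E\,\mathrm e^{\theta H_{B+z}}$ is therefore finite and satisfies $m\le \mathrm e^{C|B|}m^{1/2}$. So $m\le \mathrm e^{2C|B|}$, uniformly in the volume.

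Since $W_X(A)\le H_{A^{(1)}}$, this proves (3) in finite volume. The energy of an open set is lower semicontinuous, so the bound passes to weak limits after enlarging $A$ once more. ∎

## 5. Collision trees

Two particles with orthogonal velocities of equal size can collide so that one of them takes almost all the energy. We will arrange such collisions along a binary tree. This section constructs the tree.

A *tree* is a complete binary tree drawn in $\mathbb R^3$ with straight edges, directed away from the root, and obeying the following rule: the two children of an edge with unit direction $u$ have directions $(u\pm w)/\sqrt2$, for some unit vector $w\perp u$.

The root edge, called the *trunk*, is a half-line. Edges without children are *leaves*, and their free endpoints are *tips*. Leaves have height $0$, and the parent of an edge of height $k$ has height $k+1$. The height of the tree is the height of its trunk.

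Two edges are *adjacent* if they are siblings, or parent and child. We write $\mathsf d(e,f)$ for the resulting graph distance. Edges of length zero are allowed, and they keep a direction. A tree is *embedded* if all lengths are positive and non-adjacent edges are disjoint.

**Lemma 8.** *Every finite tree can be made embedded by an arbitrarily small perturbation that fixes the trunk and all positive leaf lengths.*

*Proof.* First make all lengths positive. Being skew is an open condition on a pair of lines. So it suffices to make the lines of one given non-adjacent pair skew by a small perturbation.

Join the pair by a shortest chain $e_0,\dots,e_k$ of adjacent edges, with $k\ge2$ and directions $u_0,\dots,u_k$. Reversing the chain if necessary, we may assume that $e_k$ is a child of $e_{k-1}$.

Rotate the descendants of $e_{k-1}$ about $e_{k-1}$. This fixes the non-parallel vectors $u_0,u_1$, and moves $u_k$ along a circle that lies in no plane through the origin. A small rotation therefore gives $\det(u_0,u_1,u_k)\ne0$.

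The vector from the junction of $e_0,e_1$ to the junction of $e_{k-1},e_k$ is $y=\sum_{0<j<k}\pm|e_j|u_j$. The two lines are skew if $\det(u_0,y,u_k)\ne0$. This determinant is a non-constant affine function of $|e_1|$, and $e_1$ is neither a leaf nor the trunk. A small change of $|e_1|$ finishes the proof. ∎

**Lemma 9.** *There are an embedded tree of some height $N$ and a radius $r>2^{-N/2}$ with the following properties. The trunk ends at $0$. The closed balls of radius $r$ about the tips are disjoint, and each meets no edge except its own leaf. These balls and all edges other than the trunk lie in the open unit ball.*

*Proof.* Let $m$ be odd and $n=2^m$. A *fan* consists of $m$ generations of branching within one plane, in which the first $m-1$ generations have length zero. If the incoming direction is $u$ and the plane is spanned by orthonormal vectors $u,w$, then the $n$ final edges have directions among $(\pm u\pm w)/\sqrt2$.

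Start with a trunk of direction $\mathbf e_1$ ending at $0$, and attach a horizontal fan. At each of its tips attach a second horizontal fan. At each resulting tip attach a third fan, in the vertical plane containing the incoming direction. Along any branch, the final edges of the three fans are positive multiples $j_1z_1,j_2z_2,j_3z_3$ of linearly independent vectors
$$z_1\in\{\pm\mathbf e_1\pm\mathbf e_2\},\qquad z_2\in\{\pm\mathbf e_1,\pm\mathbf e_2\},\qquad z_3\in\{\pm z_2\pm\mathbf e_3\}.$$
In each fan of stage $l$, give the $n$ final edges the $n$ distinct multipliers $j_l\in3^{l-1}+27\{0,\dots,n-1\}$.

The $n^3$ endpoints $p=j_1z_1+j_2z_2+j_3z_3$ lie in $\mathbb Z^3$ and satisfy $|p|<104n$. They are distinct. Indeed, $p\equiv z_1+3z_2+9z_3\pmod{27}$, so uniqueness of balanced ternary expansions recovers $z_1,z_2,z_3$ from $p$. Linear independence then recovers $j_1,j_2,j_3$, and these identify the branch.

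All edges so far lie in the union $\mathcal G$ of the lines through lattice points with directions in $\{-1,0,1\}^3\setminus\{0\}$. Branch once more at each $p$, with leaves of length $1/10$. Choose their directions to depend only on $z_3$ and to be parallel to no line of $\mathcal G$.

A line of $\mathcal G$ that misses $p$ has distance at least $1/\sqrt3$ from $p$. So the new tips are not on $\mathcal G$. By periodicity, their distance from $\mathcal G$ is bounded below independently of $n$. Each tip also has distance at least $1/10$ from all other leaves. Hence balls of a fixed radius $c$ about the tips have the required disjointness properties.

Rescale by $1/(120n)$. The height is $N=3m+1$, and for large $n$
$$r=\frac{c}{120n}>(2n^3)^{-1/2}=2^{-N/2}.$$
All conditions on the balls are open, so Lemma 8 completes the proof. ∎

Define $\nu$ by $2^N=r^{-\nu}$. Then $\nu>2$. Comparing volumes gives $2^Nr^3<1$, so $\nu<3$.

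**Proposition 10.** *There are $\epsilon\in(0,1)$ and embedded trees $\mathcal T_j$, $j\ge0$, of heights $k_j=k_0+jN$, with the following properties. Each $\mathcal T_{j+1}$ contains a copy of $\mathcal T_j$ with shortened trunk. Moreover, with $\rho_j=2r^{-j}$:*

*(i) Apart from its trunk, $\mathcal T_j$ lies in $B(0,\rho_j)$. A ball of radius $R\ge1$ meets at most $CR^\nu$ leaves.*

*(ii) $\operatorname{dist}(e,f)\ge\epsilon\,\mathsf d(e,f)$ whenever $\mathsf d(e,f)\ge2$.*

*(iii) All leaves have length $1$. If $\ell_k$ is the largest length of a non-trunk edge of height $k$ in any $\mathcal T_j$, then $\sum_{k\ge1}2^{-k/2}\ell_k\le1/100$.*

*Proof.* Take a tree of height $k_0$ whose trunk ends at $0$, whose leaves have length $1$, and whose other edges have length zero. By Lemma 8, perturb it to an embedded tree $\mathcal T_0$ that lies in $B(0,2)$ apart from its trunk and has $\sum_{1\le k<k_0}\ell_k\le1/200$.

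To form $\mathcal T_j$, dilate the tree of Lemma 9 by $\rho_j$. Its balls now have radius $\rho_{j-1}$. In each ball place a congruent copy of $\mathcal T_{j-1}$, with its trunk along the leaf that enters the ball.

(i) For $i\le j$, the copies of $\mathcal T_i$ in $\mathcal T_j$ lie, apart from their trunks, in disjoint balls of radius $\rho_i$. Each has $2^{k_i}=2^{k_0}(\rho_i/2)^\nu$ leaves. Choose $\rho_i$ comparable to $\min(R,\rho_j)$. A ball of radius $R$ then meets a bounded number of these balls.

(ii) Take two non-adjacent edges of $\mathcal T_j$. If they belong to one copy of $\mathcal T_{j-1}$, trunk included, use induction. Otherwise their distance is at least $c\rho_j$ by Lemma 9, while $\mathsf d(e,f)\le2k_j$. Since $\inf_j\rho_j/k_j>0$ and $\mathcal T_0$ is embedded, (ii) follows.

(iii) For $k_{j-1}\le k<k_j$ we have $\ell_k\le2\rho_j$. Hence
$$\sum_{k\ge k_0}2^{-k/2}\ell_k\le4N2^{(N-k_0)/2}\sum_{j\ge1}(r2^{N/2})^{-j}.$$
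This is at most $1/200$ when $k_0$ is large. ∎

The increasing union of nested copies of the $\mathcal T_j$ is an infinite tree $\mathcal T_\infty$. In it, every edge has a parent, any two edges have a common ancestor, and (ii) and (iii) hold.

## 6. Proof of Theorem 3

We work in a three-dimensional subspace of $\mathbb R^d$. It is invariant because the interactions are radial.

### One collision

**Lemma 11.** *For large $s$ there is $g(s)\in[\sqrt2s-C,\sqrt2s]$ with the following property. Let $u',u''$ be orthogonal unit vectors and $u=(u'+u'')/\sqrt2$. Then (1) has a two-particle solution with incoming velocities $su',su''$ and outgoing velocities $g(s)u$ and $(\sqrt2s-g(s))u$.*

*Either particle can be chosen as the fast one, called the winner. The particles are within distance $1$ during a single time interval of length at most $C/s$. During it, both stay in a ball of radius $C$.*

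*Proof.* The centre of mass moves uniformly. The relative position $y$ and velocity $w$ satisfy $\dot w=-2\nabla U(y)-2\psi(y)w$. Let $y$ reach the unit sphere at time $0$, with speed $\sigma=\sqrt2s$ and impact parameter $p\in[0,1]$.

The quantity $E=|w|^2+4U(y)$ satisfies $\dot E=-4\psi|w|^2$. Hence $|w|^2\le2\sigma^2$ and $\sigma^2(1-Ct)\le E\le\sigma^2$. While $|y|\le1$ and $t$ is less than a small constant, the hypothesis on $U$ gives
$$\frac{d^2}{dt^2}\frac{|y|^2}2=|w|^2-2y\cdot\nabla U-2\psi\,y\cdot w\ge cE-C\sigma\ge c'\sigma^2 .$$
The first derivative of $|y|^2/2$ is initially at least $-\sigma$. So $y$ leaves the ball for good by time $C/\sigma$, with a speed $\sigma'\in[\sigma-C,\sigma]$.

The outgoing velocity equals $w(C/\sigma)$, so it depends continuously on $p$. For $p=1$ its direction is unchanged. For $p=0$ its direction is reversed, because $y$ moves on a line and cannot reach the singularity. Hence, for some $p$, the outgoing velocity is orthogonal to the incoming one.

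By an orthogonal transformation, make the incoming relative velocity $s(u'-u'')$ and the outgoing one $\pm\sigma'u$, with either sign. Add the centre-of-mass velocity $\sigma u/2$. The lemma follows, with $g(s)=(\sigma+\sigma')/2$. ∎

### Realizing a tree

Let $s\ge s_*$ and $\Gamma\ge\Gamma_*$, where $s_*$ and $\Gamma_*$ are large constants independent of $j$. Put $s_0=s$ and $s_{k+1}=g(s_k)$. Summing the errors in Lemma 11 gives
$$\tfrac12s\,2^{k/2}\le s_k\le s\,2^{k/2}.$$

Fix a tree $\mathcal T_j$, with $j\le\infty$. Particles will travel from the leaves towards the root, with speed $s_k$ on edges of height $k$. To each branching vertex assign the collision of Lemma 11 with the corresponding velocities.

Translate these collisions in space and time so that the following holds for each edge $e$ joining two branching vertices: the winner of the lower collision flies freely for a distance $\Gamma|e|$, and then begins the upper collision. Since a tree has no cycles, these conditions are consistent, and they determine the collisions up to one common translation.

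Let $\hat e$ be the segment of free flight along $e$. For a leaf, let $\hat e$ be the incoming segment of length $\Gamma$. For the trunk, let it be the outgoing half-line. Then $\hat e=\Gamma e+z_e$, with $|z_e-z_f|\le C\,\mathsf d(e,f)$. By Proposition 10(ii), if $\mathsf d(e,f)\ge2$ and $\hat x,\hat y$ correspond to $x\in e$ and $y\in f$, then
$$|\hat x-\hat y|\ge\tfrac12\Gamma|x-y|\ge\tfrac12\epsilon\Gamma\,\mathsf d(e,f).\tag{9}$$

*Timing.* Put $T=\Gamma/(2s)$. Along the ancestral line of any leaf, the total duration of all collisions and of the flights between them is at most
$$\sum_{k\ge0}\frac C{s_k}+\sum_{k\ge1}\frac{\Gamma\ell_k}{s_k}\le\frac{C+\Gamma/50}s\le\frac T2.\tag{10}$$
For finite $j$, let the last collision end at time $T$. For $j=\infty$, the collision times along an ancestral line converge. The limit is the same for all lines, since any two merge, and we let it be $T$.

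In both cases every collision between leaves begins in $[T/2,T]$. Extend the incoming free motions back to time $0$. Each particle then starts on its leaf segment, at a distance between $\Gamma/4$ and $\Gamma/2$ from its end.

*No other interactions occur.* At any time, each particle is either in flight on a segment or *attached* to a vertex, meaning that it is colliding there or has lost there. Losers have speed at most $C$, so they move at most $C\Gamma/s$ before time $T$. For large $s_*$ and $\Gamma_*$, a particle attached to a vertex is therefore within $\epsilon\Gamma/10$ of each of the three segments at that vertex.

If an edge $f$ is not incident to a vertex, then some edge at that vertex is non-adjacent to $f$. Likewise, two distinct vertices carry a pair of non-adjacent edges. Also, the flight along an edge ends before the collision at its upper end begins. By (9), any two particles are thus at distance at least $\epsilon\Gamma/4$, except in three cases:

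- they are flying towards the same collision;
- they are in the same collision;
- they are the winner and the loser of one collision, and the winner has not begun its next one.

In these cases the pair follows one two-particle solution of Lemma 11. Take $\epsilon\Gamma_*/4>\sqrt d$. Then the constructed motion solves (1) on $[0,T)$, and on $[0,T]$ if $j$ is finite.

At time $0$, particles on sibling leaves are at distance at least $\sqrt2\,\Gamma/4-1\ge\Gamma/4$. So all initial distances are at least $\epsilon\Gamma/4$, and all initial speeds equal $s$.

### Proof of (a)

Use $\mathcal T_\infty$, with $s=s_*$ and $\epsilon\Gamma/4\ge R$. The series in (10) converge, so only a bounded set of heights is reached before any time $t<T$. A cell contains at most three particles at once. Hence cell energies are uniformly bounded on $[0,t]$, and our solution is the unique tame one.

Let particle $1$ win all its collisions. By (9), its flight segment of height $k\ge2$ is at distance at least $\epsilon\Gamma k/2$ from its starting point. Thus $|x_1(t)|\to\infty$ as $t\uparrow T$. ∎

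### Finite clusters

Fix $\Gamma=\Gamma_*$. Let $G(j,s)$ be the initial configuration obtained from $\mathcal T_j$, translated so that $z_e=0$ for the trunk. By Proposition 10(i) and (9), it has the following properties, uniformly in $j$ and $s\ge s_*$:

- it lies in $B(0,R_j)$, where $R_j=C\rho_j$;
- a ball of radius $R\ge1$ contains at most $CR^\nu$ of its particles;
- if it evolves in isolation, then at time $\Gamma_*/(2s)$ one particle has speed $s_{k_j}\ge cR_j^{\nu/2}$.

Recall that $2<\nu<3\le d$.

### Proof of (b)

Choose $j_n$ so that the radii $r_n=R_{j_n}$ satisfy $r_{n+1}\ge10r_n$ and $(\log(r_n/2))^{d-\nu}\ge n^4$. Let $X$ be the union of translates of $G(j_n,ns_*)$, with the $n$-th cluster centred at distance $2r_n$ from the origin.

A ball $B(z,R)$ with $R\ge L(z)$ that meets the $n$-th cluster has $R\ge\log(r_n/2)$. That cluster therefore contributes at most $Cn^2R^\nu\le Cn^{-2}R^d$ to the energy of the ball. Hence $X\in\mathcal X$.

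Suppose that a solution on $[0,\tau]$ satisfies $|v_i(t)|\le B(1+|x_i(0)|)$. By (4), every tame solution satisfies such a bound. For large $n$, the time $T_n=\Gamma_*/(2ns_*)$ is less than $\tau$, and each particle moves at most $(1+|x_i(0)|)/10$ during $[0,T_n]$.

The $n$-th cluster starts in $r_n\le|x|\le3r_n$. All others start in $|x|\le0.3r_n$ or in $|x|\ge10r_n$. So the $n$-th cluster evolves in isolation on $[0,T_n]$. This gives $cr_n^{\nu/2}\le B(1+3r_n)$, which is false for large $n$. ∎

### Proof of (c)

For each $j\ge1$, take an independent Poisson process of points of *type* $j$, with intensity $j^{-2}R_j^{-d}$. Keep a point $z$ of type $j$ if $B(z,2R_j)$ meets no ball $B(z',2R_{j'})$ about another point of type $j'\ge j$. The balls about the kept points are disjoint. At each kept point of type $j$, place a translate of $G(j,s_*)$.

The resulting law is a translation-equivariant factor of a marked Poisson process, so it is invariant and ergodic. It has the stated speeds and distances.

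The point of type $j$ nearest to the origin lies in $B(0,j^3R_j)$ with probability tending to $1$. Given its position, it is discarded with probability at most $C\sum_{j'\ge j}(j')^{-2}$, which tends to $0$. So almost surely, for infinitely many $j$, there is a cluster of type $j$ inside $B(0,R_j^2)$.

All other particles start at distance at least $R_j$ from this cluster. In a tame solution, (4) shows that the particles of the cluster, and any particle interacting with them, move by at most $O((\log R_j)^{k/2})$. For large $j$ the cluster is therefore isolated until $T=\Gamma_*/(2s_*)$. It then produces a speed at least $cR_j^{\nu/2}$, which contradicts (4). ∎

## 7. Proof of Theorem 4

Let $Q$ be the supremum in the definition of $\mathcal X$. Fix $T$, and consider the dynamics of any finite subconfiguration of $X$. Let $\lambda\ge1$ be a large constant depending on $Q$, and put
$$\omega(t)=\sqrt\lambda\,\mathrm e^{\lambda t},\qquad \ell(x)=\log^{\alpha}\big(\Lambda+\sqrt{1+|x|^2}\big),\qquad\alpha=\max(1,d/2).$$
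Choose $\Lambda\ge\mathrm e$ so large that $|\nabla\ell|\le1/\omega(T)$. We claim that
$$|v_i(t)|<\omega(t)\,\ell(x_i(t))\qquad\text{for all }i\text{ and }t\le T.\tag{11}$$
This holds at $t=0$ if $\lambda>2Q$.

*The energy bound.* Suppose that the non-strict form of (11) holds on $[0,t]$. Fix $z$ and $R\ge \mathrm e^{\lambda t}\ell(z)$. For $s\le t$,
$$|v_i(s)|\le\vartheta(s)\,(R+|x_i(s)-z|),\qquad\vartheta(s)=\sqrt\lambda\,\mathrm e^{-\lambda(t-s)}.$$
Let $f(x)=(1+|x-z|^2/R^2)^{-d}$, $f_i=f(x_i)$, $\psi_{ij}=\psi(x_i-x_j)$ and $\mathcal W=\sum_if_ih_i$. Then $|\nabla f(x)|\le Cf(x)/(R+|x-z|)$, and
$$\begin{aligned}\dot{\mathcal W}={}&\sum_ih_i\,v_i\cdot\nabla f(x_i)-\tfrac14\sum_{i\ne j}(f_i-f_j)\nabla U(x_i-x_j)\cdot(v_i+v_j)\\&-\tfrac12\sum_{i,j}\psi_{ij}(f_iv_i-f_jv_j)\cdot(v_i-v_j).\end{aligned}$$
In the last sum, dissipation absorbs the part of first order in $f_i-f_j$. For $|x_i-x_j|\le1$,
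$$-(f_iv_i-f_jv_j)\cdot(v_i-v_j)\le\frac{(f_i-f_j)^2}{4f_i}|v_j|^2\le C\vartheta^2f_i .$$

We also have $|x||\nabla U(x)|\le C(1+U(x))$, and
$$\sum_if_i\,\#\{j:|x_i-x_j|\le1\}\le C\mathcal W.$$
To see the latter, partition space into cubes so small that $U(x-y)\ge c$ for $x,y$ in the same cube. A cube with $n$ particles has energy at least $cn^2$. Now apply $2nn'\le n^2+n'^2$ to nearby cubes.

It follows that $\dot{\mathcal W}\le C(\vartheta+\vartheta^2)\mathcal W$. Since $\int_0^t(\vartheta+\vartheta^2)\le2$ and $\mathcal W(0)\le CQR^d$, we obtain
$$W_{X(t)}(B(z,R))\le C_2QR^d\qquad\text{for }R\ge \mathrm e^{\lambda t}\ell(z),\tag{12}$$
where $C_2$ does not depend on $\lambda$ or $T$.

*Closing the estimate.* Suppose that (11) first fails at time $t$, for particle $i$. Put $z=x_i(t)$ and $R=\mathrm e^{\lambda t}\ell(z)$, so that $V:=|v_i(t)|=\sqrt\lambda R$.

If $d\le2$, then (12) gives $V^2\le2C_2QR^2$. This is impossible for large $\lambda$.

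If $d=3$, then since $t$ is the first time of contact,
$$\frac{d}{dt}|v_i|\ge\frac d{dt}\big[\omega\,\ell(x_i)\big]\ge(\lambda-1)V.$$
On the other hand, $|\nabla U|\le C\psi$ gives
$$\frac d{dt}|v_i|\le\sum_{j\ne i}\psi_{ij}\,(|v_j|-V+C).$$
Every particle within distance $1$ has $|v_j|\le V+1$, so each term is at most $C$. For large $\lambda$, the terms with $|v_j|\le V/2$ are nonpositive. By (12), there are at most $8C_2QR^3/V^2\le8C_2QV$ other nonzero terms. Thus $(\lambda-1)V\le CQV$, which is again impossible for large $\lambda$.

So (11) and (12) hold on $[0,T]$, uniformly over finite subconfigurations. Lemmas 5 and 6 give a unique tame solution on $[0,T]$, and it satisfies (12). For $d\le2$ we have $\ell\le C_TL$, so $X(t)\in\mathcal X$. Since $T$ is arbitrary, the proof is complete. ∎
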